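\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={135mm,205mm},centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\clK}{\overline{\mathscr{K}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{The possible magnitudes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

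\begin{document}
\sloppy
\maketitle

\begin{abstract}
Leinster's magnitude assigns to each finite graph a rational function with
integer Taylor coefficients $c_0, c_1, \ldots$. We determine exactly which
sequences $(c_n)_{n \geq 3}$ occur: they are the linear recurrence sequences
of even integers. We also determine how much of the magnitude can be read from
the cycle matroid. For connected graphs, the matroid fixes $c_0$, $c_1$ and
$c_2$, but any finite list of such sequences is realized by connected graphs
with one and the same cycle matroid, hence the same Tutte polynomial. Along the
way we find all the linear inequalities satisfied by magnitude. It follows that
there are nontrivial connected graphs whose magnitude is a polynomial, and that
the poles of graph magnitudes are precisely the reciprocals of the nonzero
algebraic integers.
\end{abstract}

\section{Introduction}

\begin{center}
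\parbox{.8\textwidth}{\emph{Everything not forbidden is compulsory.}
\hfill T.~H. White~\cite{White}}
\end{center}

\noindent
One test of how well an invariant is understood is whether its values can be
listed. The Alexander polynomials of knots are the symmetric integral Laurent
polynomials with value $\pm 1$ at $1$. The nonzero spectra of primitive
matrices are characterized by a few evident necessary conditions, provided that
the size of the matrix is left free~\cite{BH}. A theorem of this kind says that
all the general laws obeyed by the invariant have been found.

This paper proves such a theorem for the magnitude of a graph, introduced by
Leinster~\cite{MG} as an instance of a general notion of size for enriched
categories~\cite{MMS}. The magnitude of $G$ is a rational function with an
expansion
\[
\#G = c_0 + c_1 q + c_2 q^2 + \cdots \in \Z[[q]].
\]
Two questions have accompanied it from the start~\cite{Cafe}. What does it say
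about the graph? And how is it related to the Tutte polynomial?

Leinster showed that $c_0$ and $-c_1/2$ count the vertices and the edges. Beyond
that, the familiar examples display patterns that turn out to have exceptions.
The coefficients often alternate in sign, but not for the Petersen graph. The
value at $q = 1$ is often the number of components, but not for an example of
Willerton. Like the Tutte polynomial, magnitude is unchanged by a Whitney twist
at adjacent vertices, but Speyer and Willerton showed that other twists can
change it. (See \cite[Remark~3.11, Example~3.12 and Section~5]{MG}.)

Later work has explained some of the patterns. The signs alternate when the
magnitude homology of Hepworth and Willerton is diagonal~\cite{HW}. Roff
extended the invariance theorem to sycamore twists~\cite{Roff}. Koizumi and Liu
proved that for the tope graph of a hyperplane arrangement, all poles are roots
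of unity~\cite{KL}. The closest predecessors of this paper go the other way, and
concern the value at $q = 1$ for finite metric spaces with real distances. Roff
and Yoshinaga~\cite{RY} showed that it can be any real number $\geq 1$,
Kamiyama~\cite{Kami} that it can be less than $1$, and Pendyala~\cite{Pend} that
it can be infinite.

We prescribe the whole function, up to a quadratic polynomial, and we do so
using graphs. By a \demph{linear recurrence sequence} we mean a sequence whose
generating function is rational. Our conclusion (Theorem~\ref{thm:tails}) is
this.

\begin{quote}
\emph{A sequence $(c_n)_{n \geq 3}$ comes from the magnitude of a connected
graph if and only if it is a linear recurrence sequence of even integers. Any
finite list of such sequences comes from a list of connected graphs with
isomorphic cycle matroids.}
\end{quote}

\noindent
The number $3$ is optimal in both sentences. Only finitely many connected graphs
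have a given $c_2$, and the cycle matroid of a connected graph determines $c_0$,
$c_1$ and $c_2$.

Two theorems lie behind this statement. The first
(Theorem~\ref{thm:Whitney}) identifies the changes in magnitude that a sequence
of Whitney twists can produce: they are all the rational power series divisible
by $2q^3$. The second (Theorem~\ref{thm:main}) takes the first three
coefficients into account. Every connected graph satisfies
\begin{equation}\label{eq:ineq}
0 \leq 2(c_0 - 1) \leq -c_1 \leq c_2,
\qquad
c_n \text{ is even for } n \geq 1,
\end{equation}
and these conditions are asymptotically sufficient. Precisely, let $f$ and $p$
be rational power series over $\Z$ satisfying the parity condition, and suppose
that the coefficients of $p$ satisfy $0 < 2c_0 < -c_1 < c_2$. Then $f + Np$ is
the magnitude of a connected graph for all large $N$.

The main difficulty is that graphs can be added but not subtracted. An unwanted
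pole has to be cancelled by another graph, which brings poles of its own. Worse,
magnitude is positive for as long as the matrix $(q^{d(x, y)})$ is positive
definite. So a graph whose first real pole has the sign needed for cancellation
must lose definiteness at a point where its magnitude has no pole.
Example~\ref{eg:key} supplies graphs in which this happens, on the negative axis
and arbitrarily close to $0$. The argument built on that example uses order
units, as in real algebra~\cite{BSS,Fritz}, and a passage from polynomial growth
to nilpotence modelled on the Gelfand--Hille theorem~\cite{Hille}.

Section~\ref{sec:defn} recalls the definition and establishes the necessary
conditions. Section~\ref{sec:egs} computes the examples that we need. Whitney
twists are treated in Section~\ref{sec:Whitney} and inequalities in
Section~\ref{sec:cone}. The two are combined in Section~\ref{sec:real}, which
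ends with some consequences.

\section{Definitions and basic constraints}
\label{sec:defn}

Graphs are finite, simple and undirected, and connected graphs are nonempty. An
\demph{integral space} is a finite metric space whose distances are integers or
$\infty$; a graph is an integral space under its shortest-path metric. We write
$I$ for an identity matrix, $J$ for a matrix of ones, and $\one$ for a column of
ones.

Let $R$ be the ring of rational functions in $\Q(q)$ whose expansions at $0$ lie
in $\Z[[q]]$. By Fatou's lemma~\cite{Fatou}, these are the quotients $P/Q$ with
$P, Q \in \Z[q]$ and $Q(0) = 1$. The set $1 + qR$ is a group under
multiplication. Write $c_n(f)$ for the $n$th Taylor coefficient of $f$, and put
\[
t = \frac{q}{1 + q}, \qquad u = \frac{1 - q}{1 + q} = 1 - 2t.
\]

For an integral space $X$, let $Z_X$ be the matrix $(q^{d(x, y)})$, where
$q^\infty = 0$. The \demph{weighting} of $X$ is the solution $w$ of
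$Z_X w = \one$, and the \demph{magnitude} is $\#X = \one^T w \in R$. If all rows
of $Z_X$ have the same sum $s$, then $\#X = |X|/s$. By
\cite[Lemmas~3.5, 3.6 and Corollary~4.10]{MG}, the disjoint union, cartesian
product and one-point join of graphs satisfy
\[
\#(G \sqcup H) = \#G + \#H, \quad
\#(G \mathbin{\Box} H) = \#G \cdot \#H, \quad
\#(G \vee H) = \#G + \#H - 1.
\]
The \demph{reduced magnitude} of a connected graph $G$ is $\#G - 1$. By the last
formula, the reduced magnitudes form an additive monoid $\cM$. A tree with $e$
edges has reduced magnitude $eu$.

Our calculations use Schur complements. For a symmetric matrix
$P = \left(\begin{smallmatrix} P_1 & C \\ C^T & P_2 \end{smallmatrix}\right)$
and a vector $s = (s_1, s_2)$, which we call the \demph{source},
\[
s^T P^{-1} s = s_1^T P_1^{-1} s_1 + s'^T P'^{-1} s',
\qquad
P' = P_2 - C^T P_1^{-1} C, \quad s' = s_2 - C^T P_1^{-1} s_1.
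\]
Moreover, $P'^{-1}$ is the lower right block of $P^{-1}$. We say that $P'$ and
$s'$ arise by \demph{eliminating} the first set of indices. Every matrix that we
invert is the identity at $q = 0$, so is invertible over $R$.

\begin{defn}
An element $f \in R$ is \demph{admissible} if $c_n(f)$ is even for all
$n \geq 1$. The admissible functions form the ring $\Lambda = \Z + 2qR$.
\end{defn}

\begin{propn}\label{propn:nec}
The magnitude of every graph is admissible, and that of a connected graph
satisfies~\eqref{eq:ineq}. Connected graphs with isomorphic cycle matroids have
the same $c_0$, $c_1$ and $c_2$.
\end{propn}

\begin{proof}
Since $Z_G$ is symmetric with diagonal entries $1$,
\[
\#G = w^T Z_G w \equiv \sum_x w(x)^2 \equiv (\#G)^2 \pmod 2.
\]
The only idempotents of $\mathbb{F}_2[[q]]$ are $0$ and $1$, so $\#G$ is
admissible.

Suppose that $G$ has $v$ vertices and $e$ edges. Write $\nu(H)$ for the number
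of subgraphs of $G$ isomorphic to $H$, and $\mu(x, y)$ for the number of common
neighbours of $x$ and $y$. By \cite[Corollary~3.10 and Remark~3.11]{MG},
$c_0 = v$, $c_1 = -2e$, and $c_2$ is the number of walks of length $2$ minus the
number of ordered pairs at distance $2$. Hence
\begin{equation}\label{eq:c2}
c_1 + c_2 = 6\nu(K_3) + 2 \sum_{\{x, y\} : \, d(x, y) = 2} (\mu(x, y) - 1)
\geq 0.
\end{equation}
A connected graph has $e \geq v - 1$, so~\eqref{eq:ineq} follows.

The cycle matroid of a connected graph has $e$ elements and rank $v - 1$. Using
the identity $\mu - 1 = \sum_{j \geq 2} (-1)^j \binom{\mu}{j}$ for $\mu \geq 1$,
we find that the sum in~\eqref{eq:c2} equals
\[
2\nu(K_{2,2}) - \nu(K_{1,1,2})
+ \sum_{j \geq 3} (-1)^j \bigl(\nu(K_{2,j}) - \nu(K_{1,1,j})\bigr).
\]
Each of $K_3$, $K_{2,j}$ and $K_{1,1,j}$ is $2$-connected and is unchanged, up
to isomorphism, by Whitney twists. By Whitney's theorem~\cite{Whit}, each is
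determined by its cycle matroid among graphs without isolated vertices. So all
these subgraph counts depend only on the cycle matroid of $G$.
\end{proof}

\section{Examples}
\label{sec:egs}

Four examples will be used in Section~\ref{sec:cone}. The first has one very
large coefficient. The others have magnitudes that become negative at useful
places.

\begin{example}\label{eg:theta}
For $k, L \geq 2$, form $\Theta_{k,L}$ by joining two vertices by $k$ internally
disjoint paths of length $L$. It is bipartite, of girth $2L$ and diameter $L$.
Fix a vertex $y$. Since $t(q^{j-1} + q^j) = q^j$,
\[
\sum_x q^{d(x, y)} (1 - t \deg x) = \sum_x q^{d(x, y)} - \sum_e q^{d(e)},
\]
where $d(e)$ is the distance from $y$ to the further end of the edge $e$. The
terms of degrees $1, \ldots, L - 1$ cancel, and putting $q = 1$ shows that what
remains is $1 - (k - 1)q^L$. This is independent of $y$, so we have found the
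weighting up to a scalar factor, and
\[
\#\Theta_{k,L} = \frac{2 - k + kLu}{1 - (k - 1)q^L}.
\]
\end{example}

\begin{example}\label{eg:split}
Take a clique and an independent set, each a copy of $\Z/11$, and join each $x$
in the first to $x, \ldots, x + 6$ in the second. (This is a cyclic two-chunk
space in the sense of Kamiyama~\cite{Kami}.) The two diagonal blocks of $Z$ have
row sums $a = 1 + 10q$ and $c = 1 + 10q^2$, and the others have row sums
$b = 7q + 4q^2$. The magnitude is therefore
\[
\frac{11(a + c - 2b)}{ac - b^2} = \frac{22}{1 + 12q - 16q^2}.
\]
Its value at $q = 1$ is $-22/3$, and its poles are $(3 \pm \sqrt{13})/8$.
\end{example}

For the remaining examples, and again in Section~\ref{sec:Whitney}, we consider
a graph $X$ with a \demph{root} $o$ within distance $2$ of every vertex. The
\demph{level} of a vertex $x$ is $|x| = d(o, x)$.

\begin{lemma}\label{lemma:root}
For such a graph, $\#X = 1 + u\,\one^T P^{-1} \one$, where $P$ is indexed by the
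vertices other than $o$ and $P(x, y)$ is given by the following table.
\[
\begin{array}{c|ccccc}
d(x, y) & 0 & 1 & 2 & 3 & 4 \\ \hline
\text{levels } 1, 1 & 1 & t & 0 & & \\
\text{levels } 1, 2 & & t & t^2 & 0 & \\
\text{levels } 2, 2 & 1 - 2t + 2t^2 & t - t^2 + t^3 & t^2 & t^3 & 0
\end{array}
\]
\end{lemma}

\begin{proof}
Eliminating $o$ from $Z_X$ leaves the matrix $q^{d(x, y)} - q^{|x| + |y|}$ and
the source $1 - q^{|x|}$. So the formula holds with
\[
P(x, y) = u\, \frac{q^{d(x, y)} - q^{|x| + |y|}}{(1 - q^{|x|})(1 - q^{|y|})},
\]
and these are the entries shown.
\end{proof}

\begin{example}\label{eg:lines}
Let $\gamma, j, N \geq 1$. At level $1$, put the points of the grid
$\{0, \ldots, \gamma\}^N$. At level $2$, put $j$ copies of each of its
$N(\gamma + 1)^{N-1}$ axis-parallel lines, each adjacent to its points. There
are no edges within a level. After level $1$ is eliminated, the diagonal entries
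are $(1 - t)^2 - \gamma t^2$, the entries between copies of the same line are
$-\gamma t^2$, and all others are $0$. The source is $1 - (\gamma + 1)t$. So the
magnitude is
\[
1 + (\gamma + 1)^N u
+ jN(\gamma + 1)^{N-1}\, u\, \frac{(1 - \gamma q)^2}{1 - j\gamma q^2}.
\]
When $j = \gamma$, the last fraction is $(1 - \gamma q)/(1 + \gamma q)$: the
expected pole at $1/\gamma$ has become a change of sign.
\end{example}

We need a similar cancellation on the negative axis. This is harder to arrange.

\begin{example}\label{eg:key}
Let $m = 2a$ be a positive even integer and put $n = m^2 + 3m + 1$. Let $H$ be
the Cayley graph of $\Z/n$ with generators $\pm i$ and $\pm(a + i(m + 1))$ for
$1 \leq i \leq a$. It is $2m$-regular. Every integer from $0$ to $(n - 1)/2$ is
within $a$ of some $a + i(m + 1)$ with $0 \leq i \leq a$, so $H$ has diameter
$2$.

Form $Y_m$ by joining each vertex of $H$ to a new root by $m$ paths of length
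$2$, with all their midpoints distinct. Apply Lemma~\ref{lemma:root} and
eliminate level $1$. The resulting matrix has constant row sum
\[
(1 + 2mt)(1 - t)^2 + nt^2 - mt^2(1 + 2mt)^2
= (1 + mt)\bigl(1 + (m - 2)t + 2t^2 - 4m^2t^3\bigr),
\]
and the source has constant value $1 - mt(1 + 2mt) = (1 + mt)(1 - 2mt)$. The
parameters were chosen to produce the common factor $1 + mt$. Thus
\begin{align}
\#Y_m
&= 1 + nu \left( m +
\frac{(1 + mt)(1 - 2mt)^2}{1 + (m - 2)t + 2t^2 - 4m^2t^3} \right) \notag \\
&= 1 + n(1 - q)\,
\frac{(m + 1) + (m - 1)(m - 2)q + (m - 1)^2 q^2}
{1 + (m + 1)q + (2m + 1)q^2 - (4m^2 - m - 1)q^3}.
\label{eq:Y}
\end{align}
\end{example}

\section{Whitney twists}
\label{sec:Whitney}

Suppose that a graph is formed by gluing two graphs at a pair of vertices. A
\demph{Whitney twist} reglues them with that pair interchanged on one side. This
does not change the cycle matroid. Here we find out exactly how much a sequence
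of twists can change the magnitude.

Let $\cD$ be the set of differences $\#X - \#X'$, where $X$ and $X'$ are
connected graphs with isomorphic cycle matroids. Taking one-point joins shows
that $\cD$ is an additive group, and $\cD \subseteq 2q^3R$ by
Proposition~\ref{propn:nec}.

\begin{thm}\label{thm:Whitney}
$\cD = 2q^3R$.
\end{thm}

The proof uses two constructions. One realizes an arbitrary function at the cost
of a fixed factor $8q^{12}$, and the other removes that factor. We begin with a
symmetric version of the classical realization of a linear recurrence by its
companion and Hankel matrices.

\begin{lemma}\label{lemma:lin}
For each $g \in 1 + qR$ there is a symmetric matrix $M_0$ over $\Z[q]$, with
entries of degree at most $2$ and $M_0(0) = I$, such that eliminating all
indices but one leaves the $1 \times 1$ matrix $(g)$.
\end{lemma}

\begin{proof}
Write $g = 1 + g_1 q + g_2 q^2 - q^3 h$ with $h = \sum h_j q^j \in R$. By Fatou's
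lemma, the additive map $\xi^j \mapsto h_j$ on $\Z[\xi]$ vanishes on the ideal
generated by some monic polynomial $\chi$ of degree $r \geq 1$. Let $T$ be the
matrix of multiplication by $\xi$ on $\Z[\xi]/(\chi)$ in the basis
$1, \ldots, \xi^{r-1}$, let $\alpha$ be the first basis vector, and let
$H = (h_{i+j})_{0 \leq i, j < r}$. Then $H$ and $HT$ are symmetric, and
$\alpha^T H T^j \alpha = h_j$ for all $j$.

Put $L = I - qT$, $M_1 = (L^T + qH)L$ and $c = q(L^T + qH)\alpha$. Then $M_1$ is
symmetric and
\[
c^T M_1^{-1} c = q^2 \alpha^T (L + qH) L^{-1} \alpha = q^2 + q^3 h.
\]
So we may take
$M_0 = \left(\begin{smallmatrix} 1 + g_1 q + (g_2 + 1)q^2 & c^T \\ c & M_1
\end{smallmatrix}\right)$.
\end{proof}

Next we build a graph containing $M_0$. A negative entry will be represented as
the difference between two numbers of neighbours.

\begin{lemma}\label{lemma:big}
$8q^{12}R \subseteq \cD$.
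\end{lemma}

\begin{proof}
Take $g \in 1 + qR$ and $M_0$ as in Lemma~\ref{lemma:lin}, and call the
distinguished index $0$. Adjoin four new indices $1, 2, 3, 4$, and extend $M_0$
to a symmetric matrix $M$ by
\[
M_{ii} = 1 + q \ \ (1 \leq i \leq 4), \qquad
M_{01} = M_{03} = M_{04} = M_{23} = q^2, \qquad M_{24} = -q^2,
\]
the other new entries being $0$. Write
\[
M = (1 + q)I + q(A^+ - A^-) - q^2(F^+ - F^-),
\]
where $A^\pm$ and $F^\pm$ are symmetric matrices of nonnegative integers, and
$A^+$ and $F^+$ have even diagonal entries. In the new rows and columns, take
the entries as small as possible. Let $b$ be the largest entry of these four
matrices, and let $n \geq 20b$.

\emph{The base graph.} For each index $i$ and sign $\epsilon$, take a copy
$V_{i,\epsilon}$ of $\Z/n$, and let $V$ be the disjoint union of these classes.
Order the classes, with those of indices $3$ and $4$ last. Define a graph $\bA$
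on $V$ as follows. If $V_{i,\epsilon}$ precedes $V_{j,\epsilon'}$, join $x$ in
the former to $x + k$ in the latter for
$1 \leq k \leq A^{\epsilon\epsilon'}_{ij}$. Within $V_{i,\epsilon}$, join $x$ to
$x + k$ for $1 \leq k \leq A^+_{ii}/2$. Define $\bF$ in the same way from
$F^\pm$, with $x + 2b + k$ in place of $x + k$.

Each vertex of $V_{i,\epsilon}$ then has $A^{\epsilon\epsilon'}_{ij}$
$\bA$-neighbours and $F^{\epsilon\epsilon'}_{ij}$ $\bF$-neighbours in
$V_{j,\epsilon'}$. No $\bA$-path of length at most $2$ joins the ends of an
$\bF$-edge. Vertices of indices $1, \ldots, 4$ are isolated in $\bA$.

A \demph{hub} is a subset of $V$ that contains no $\bF$-edge and, for each $i$,
has equally many elements in $V_{i,+}$ and $V_{i,-}$. Any two vertices not
adjacent in $\bF$ lie in a common hub. Indeed, choose $y \in \Z/n$ with $y$ and
$y + 1$ at cyclic distance greater than $3b$ from both of them, and balance them
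with the vertices $y$ and $y + 1$ of the respective opposite classes.

The vertices of the base graph are the elements of $V$, the hubs, and a root
$o$. Its edges are those of $\bA$, an edge from each hub to each of its
elements, and all edges among the hubs and $o$. Distinct vertices of $V$ are at
distance $1$ if adjacent in $\bA$, at distance $3$ if adjacent in $\bF$, and at
distance $2$ otherwise. There is an automorphism $\iota$ of the base graph that
exchanges $V_{3,\epsilon}$ with $V_{4,\epsilon}$, exchanges $V_{2,+}$ with
$V_{2,-}$, and fixes the rest of $V$.

\emph{Two graphs with the same matroid.} For a sign $\sigma$, form $X_\sigma$ by
adding:
\begin{enumerate}
\item[(a)] for each $v \in V_{1,+} \cup V_{2,\sigma}$, four vertices adjacent to
$v$ and $o$;
\item[(b)] for each pair $\{x, x + 1\}$ in $V_{1,-}$ or in $V_{2,-\sigma}$, one
vertex adjacent to $x$, $x + 1$ and $o$;
\item[(c)] for each $v$ of index $3$ or $4$, a vertex $y_v$ adjacent to $v$ and
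$o$;
\item[(d)] for each such $v$, a vertex $z_v$ adjacent to $y_v$, and also to $v$
if the index is $3$, or to $o$ if the index is $4$.
\end{enumerate}
A Whitney twist at $\{o, v\}$ exchanges the two alternatives in~(d). Performing
all these twists and applying $\iota$ turns $X_+$ into $X_-$. So
$\#X_+ - \#X_- \in \cD$.

\emph{The difference of their magnitudes.} Apply Lemma~\ref{lemma:root} to
$X_\sigma$ and eliminate the vertices (a)--(c). Their block of $P$ is the
identity, and their other entries are $t$ at neighbours and $0$ elsewhere. The
vertices $z_v$ of index $4$ now have no nonzero off-diagonal entries, and we
eliminate them too. The contributions so far do not depend on $\sigma$.

There remain $V$, the hubs $h$, and the $z_v$ of index $3$. On $V \times V$, the
remaining matrix $P'$ is
\[
t^2 J + (1 - t)^3\bigl((1 + q)I + q\bA - q^2\bF\bigr) - t^2 N_\sigma,
\]
where $N_\sigma(v, v')$ counts the vertices (a)--(c) adjacent to both $v$ and
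$v'$. Using square brackets for truth values, we also have
\begin{align*}
P'(z_v, z_{v'}) &= (1 - t)^2 [v = v'], &
P'(h, v) &= t^2 + (t - t^2)[v \in h], \\
P'(z_v, v') &= t^3 + (t - 2t^2)[v = v'] - t^3\bF(v, v'), &
P'(h, z_v) &= t^2 [v \in h].
\end{align*}
The group $\Z/n$ acts on $X_\sigma$ by translation, so we may restrict $P'$ to
invariant vectors. There $N_\sigma$ acts as $4$ in indices $1$ and $2$, as $1$
in indices $3$ and $4$, and as $0$ elsewhere. Hence the restriction of $P'$ does
not depend on $\sigma$.

Let $e_i$ be the vector that is $\pm 1$ on $V_{i,\pm}$ and $0$ elsewhere. Let
$e_z$ be $\pm 1$ at $z_v$ for $v \in V_{3,\pm}$, and $0$ elsewhere. These
vectors are orthogonal, each of squared length $2n$. The source is
$s - t(e_1 + \sigma e_2)$, where $s$ is independent of $\sigma$ and orthogonal
to all of them. Since hubs are balanced, their span is invariant under $P'$. On
it, $P'$ has matrix $(1 - t)^3 M'$, where $M'$ is obtained from $M$ by putting
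\[
M'_{11} = M'_{22} = \delta := (1 + q)(1 - 4q^2), \qquad
M'_{33} = M'_{44} = (1 + q)(1 - q^2)
\]
and adjoining an index $z$ whose nonzero entries are
\[
M'_{zz} = 1 + q, \qquad M'_{z3} = q(1 - q^2), \qquad M'_{z0} = M'_{z2} = q^3.
\]
Therefore
\[
\#X_+ - \#X_- = 4ut^2\, e_1^T P'^{-1} e_2 = 8nq^2(1 - q)\,(M'^{-1})_{12}.
\]

Eliminate $3$ and $4$ from $M'$. Their contributions to the $(0, 2)$-entry
cancel, and the $(z, 0)$- and $(z, 2)$-entries become $q^4/(1 + q)$. Then
eliminate $z$ and the undistinguished indices of $M_0$. On the indices
$1, 0, 2$, in that order, this leaves
\[
E = \begin{pmatrix}
\delta & q^2 & 0 \\
q^2 & g - \theta & -q^8\eta \\
0 & -q^8\eta & \delta - \theta
\end{pmatrix},
\]
where $\theta \in q^4R$ and $\eta \in 1 + qR$ are independent of $g$ and $n$. So
\[
\#X_- - \#X_+ = 8nq^{12}\, \frac{(1 - q)\eta}{\det E}.
\]
Now $\det E$ is $\delta(\delta - \theta)g$ plus a fixed element of $qR$. As $g$
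runs through $1 + qR$, so does the fraction on the right. Thus for each
$f \in 1 + qR$ we have $8nq^{12}f \in \cD$ for all large $n$, and hence
$8q^{12}f \in \cD$. Finally, $1 + qR$ generates $R$ additively.
\end{proof}

The second construction generalizes \cite[Example~4.16]{MG}.

\begin{lemma}\label{lemma:small}
\textup{(i)} For each $L \geq 3$, some element of $\cD$ has lowest term $2q^L$.

\textup{(ii)} Let $Y$ be a nonempty integral space of diameter at most $2h$,
where $h$ is a positive integer, and suppose that $\#Y = 2y$ with $y \in R$. For
each $L \geq h + 2$, some element of $\cD$ is congruent to $2q^{2L}y$ modulo
$4R$.
\end{lemma}

\begin{proof}
Let $Y$ be any nonempty integral space of diameter at most $2h$, and let
$r = L - h \geq 2$. Adjoin to $Y$ two points $x, x'$, at distance $1$ from each
other and $h$ from every point of $Y$. Embed the result isometrically in a
graph, by joining points at distance $1$ by an edge and points at distance
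$d \geq 2$ by four new paths of length $d$.

Identify $xx'$ with an edge of the cycle $C = C_{2r}$, and attach a triangle with
apex $z$ along another edge of $C$. Call the result $X$ if that edge is opposite
$xx'$, and $X'$ if it is next to $xx'$. These graphs differ by a Whitney twist
that reverses an arc of $C$.

In either graph, the weighting is invariant under permutations of each set of
four parallel paths. Modulo $4$, it therefore restricts to the weighting of the
subspace $S = C \cup Y \cup \{z\}$, and the magnitude of the graph is congruent
to $\#S$.

To compute $\#S$, eliminate $C$. Since $C$ is bipartite, the column of $Z_S$ at
a point of $Y$, restricted to $C$, is $q^h/(1 + q)$ times the sum of the columns
of $Z_C$ at $x$ and $x'$. The column at $z$ is similar, with $h$ replaced by
$1$. So the $Y$-block becomes $Z_Y - \varepsilon J$, with constant source $s$,
where
\[
\varepsilon = \frac{2q^{2h}}{1 + q}, \qquad s = 1 - \frac{2q^h}{1 + q}.
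\]
The diagonal entry at $z$ becomes $u(1 + 2q)$, with source $u$. The entries
between $Y$ and $z$ become $0$ in $X'$, and $q^L - 2q^L/(1 + q) = -uq^L$ in $X$.
Now eliminate $Y$, and put
$\rho = \one^T(Z_Y - \varepsilon J)^{-1}\one = \#Y/(1 - \varepsilon\,\#Y)$. The
two values of $\#S$ differ by
\[
u \left( \frac{(1 + q^L s\rho)^2}{1 + 2q - uq^{2L}\rho}
- \frac{1}{1 + 2q} \right).
\]
If $Y$ is a point and $h = 1$, then $S$ is the whole graph, and~(i) follows.
In~(ii) we have $\rho \equiv 2y \pmod{4R}$ and $u \equiv 1 \pmod{2R}$, so the
difference is congruent to $2q^{2L}y$ modulo $4R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Whitney}]
Let $\Psi \subseteq \mathbb{F}_2[[q]]$ be the group of reductions modulo $2$ of
the series $f/2$ with $f \in \cD$.

Apply Lemma~\ref{lemma:small}(ii) to two points at distance $k$. This shows that
$\Psi$ contains $q^{2L}/(1 + q^k)$ for all $L \geq \lceil k/2 \rceil + 2$.
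Taking $k = 2$ and $k = 1$, and adding the elements for $L$ and $L + 1$, we
obtain $q^{2L}$ and $q^{2L}(1 + q)$ for $L \geq 3$. So $q^j \in \Psi$ for all
$j \geq 6$.

Now let $k$ be even. Take six points in cyclic order, with consecutive distances
alternately $1$ and $k$, and all other distances $k + 1$. This is a metric space
of magnitude $6/(1 + q + q^k + 3q^{k+1})$. So for large $L$, the group $\Psi$
contains $q^{2L}/((1 + q)(1 + q^k))$, and hence also $q^{2L}(1 + q)/(1 + q^k)$.
It follows that $q^j/(1 + q^k) \in \Psi$ for all large $j$, of either parity.

Every element of $R$ is eventually periodic modulo $2$, with some even period.
Hence $\Psi$ contains the reduction of $q^6R$. Together with
Lemma~\ref{lemma:small}(i), this gives $2q^3R = \cD + 4q^3R$. Iterating,
$2q^3R = \cD + 16q^3R$.

Finally, let $f \in 2q^3R$. By Lemma~\ref{lemma:small}(i), there is
$f' \in \cD$ with $f - f' \in q^{12}R$. Then $8f = 8f' + 8(f - f') \in \cD$ by
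Lemma~\ref{lemma:big}. So $16q^3R \subseteq \cD$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:group}
The monoid $\cM$ generates $\Lambda$ as an additive group.
\end{cor}

\begin{proof}
The group generated contains $\cD = 2q^3R$. The reduced magnitudes of $K_2$,
$K_3$, $C_4$ and $C_5$ have initial coefficients $(1, -2, 2)$, $(2, -6, 12)$,
$(3, -8, 12)$ and $(4, -10, 10)$. These generate
$\Z \oplus 2\Z \oplus 2\Z$.
\end{proof}

\section{The cone of magnitudes}
\label{sec:cone}

We now know which functions are differences of magnitudes. To dispense with
subtraction, we must find out which inequalities magnitudes satisfy. This
section shows that the only linear ones are those already observed.

Let $\cV$ be the real span of $R$ in $\RR(q)$, and let $\cK \subseteq \cV$ be
the set of nonnegative real combinations of magnitudes of graphs. Then $\cV$ is
an $\RR$-algebra, and $\cK$ contains $1$ and is closed under sums and products.
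By Corollary~\ref{cor:group}, $\cV = \cK - \cK$. Write $f \preceq g$ if
$g - f \in \cK$, and put
\[
\kappa_\gamma = \frac{1}{1 + \gamma q}, \qquad
\pi_\gamma = \frac{1 - \gamma q}{1 + \gamma q}.
\]
For all integers $\gamma \geq 1$ and real $c \geq 0$, the cone $\cK$ contains
\begin{equation}\label{eq:stock}
\kappa_\gamma, \qquad 1 + cu, \qquad 1 + u + cu\pi_\gamma, \qquad
1 + u + cu\,\frac{(1 - \gamma q)^2}{1 - \gamma q^2}.
\end{equation}
The first comes from the complete graph $K_{\gamma + 1}$ and the second from
trees. For the others, take Example~\ref{eg:lines} with $j = \gamma$ or $j = 1$
and $N$ large, add a constant, rescale, and form a convex combination with
$1 + u$.

The next lemma trades a pole close to $0$ for poles much further away.

\begin{lemma}\label{lemma:key}
There is a constant $C$ such that for all sufficiently large odd $\gamma$,
\[
\kappa_\gamma \preceq f_\gamma := \frac{p(q)}{(1 + z_+ q)(1 + z_- q)}
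\]
for some real $z_\pm$ with $|z_\pm| \leq 4\sqrt{\gamma}$ and some real
polynomial $p$ of degree at most $2$, whose coefficients are at most $\gamma^C$
in absolute value.
\end{lemma}

\begin{proof}
Put $m = \gamma + 5$ in Example~\ref{eg:key}. The denominator in~\eqref{eq:Y} is
the product of the factors $1 + zq$ over the roots $z$ of
\[
\chi(z) = z^3 - (m + 1)z^2 + (2m + 1)z + 4m^2 - m - 1.
\]
We have $\chi(0) > 0$ and
\[
\chi(\pm 3\sqrt{m}) \sim -5m^2, \qquad \chi(\gamma - 1) \sim -m^2, \qquad
\chi(\gamma) = 50m - 156.
\]
So for large $m$ the roots are real numbers $z_+$, $z_-$ and $b$, with
$|z_\pm| < 3\sqrt{m} \leq 4\sqrt{\gamma}$ and $\gamma - 1 < b < \gamma$. The
factorization of $\chi(\gamma)$ gives $\gamma - b \sim 50/m$. Also,
by~\eqref{eq:Y},
\[
\#Y_m(-1/\gamma) = 1 - \frac{(m^2 + 3m + 1)(m - 4)(4m - 36)}{50m - 156}
\sim -\frac{2}{25}m^3.
\]
Hence $\lambda = -(1 - b/\gamma)\,\#Y_m(-1/\gamma)$ is asymptotic to $4m$, and
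in particular exceeds $1$. Define
\[
f_\gamma = \#Y_m \cdot (1 + bq)\kappa_\gamma + \lambda\kappa_\gamma.
\]
Since $(1 + bq)\kappa_\gamma = b/\gamma + (1 - b/\gamma)\kappa_\gamma \in \cK$,
we have $\kappa_\gamma \preceq f_\gamma$. The poles at $-1/b$ and $-1/\gamma$
have both been cancelled, and $f_\gamma$ is finite at $\infty$. So $f_\gamma$
has the stated form. Its first three Taylor coefficients are polynomials in $m$,
$b$ and $\lambda$, and together with $z_\pm$ they determine $p$. This gives the
bound on $p$.
\end{proof}

An \demph{order unit} for a convex cone in $\cV$ is an element $S$ of the cone
such that for each $f \in \cV$, the cone contains $NS - f$ for some positive
integer $N$.

\begin{propn}\label{propn:unit}
The cone $\cK$ has an order unit.
\end{propn}

\begin{proof}
Choose an odd $\gamma_0 \geq 21$ beyond which Lemma~\ref{lemma:key} holds, and
write $\kappa = \kappa_{\gamma_0}$. Let $\cB$ be the set of $f \in \cV$ such
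that $-g \preceq f \preceq g$ for some polynomial $g$ in $\kappa$ with
nonnegative coefficients. It is a ring, by the identity
\begin{equation}\label{eq:prod}
2(gg' \pm ff') = (g + f)(g' \pm f') + (g - f)(g' \mp f').
\end{equation}
If $0 \preceq f \preceq f'$ and $f' \in \cB$, then $f \in \cB$. We will show
that $\cB = \cV$.

Let $\Pi$ be the set of points of the Riemann sphere at which some element of
$\cB$ has a pole. We have
$\RR[\kappa] \subseteq \cB \subseteq \RR(\kappa) = \RR(q)$, and a ring between a
principal ideal domain and its field of fractions is a localization. So $\cB$
consists of all real rational functions whose poles lie in $\Pi$. Call a point
$\alpha$ \demph{good} if either $\alpha \in \Pi$ or
$g(\alpha) \notin [0, \infty)$ for some $g \in \cK \cap \cB$.

\emph{If $f \in \cK$ and all poles of $f$ are good, then $f \in \cB$.} To see
this, let $\alpha \notin \Pi$ be a pole of $f$, take $g$ as in the definition,
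and put $w = g(\alpha)$. Some positive power $w^j$ has negative real part. Then
\[
h = (1 - g^j/w^j)(1 - g^j/\overline{w}^j)
\]
belongs to $\cB$, vanishes at $\alpha$, and satisfies $h \succeq 1$. Multiplying
$f$ by finitely many such factors gives $f' \succeq f$ with all its poles in
$\Pi$. So $f' \in \cB$, and hence $f \in \cB$.

The function $\kappa$ shows that all nonreal complex numbers and all real
numbers below $-1/\gamma_0$ are good. In particular $-1$ is good, so
$1 + cu \in \cB$. Taking $c$ large, we see that $(1, \infty]$ consists of good
points.

Suppose that $\gamma \geq \gamma_0$ and $\kappa_\gamma \in \cB$. Then every real
number below $-1/\gamma$ is good. Also $1 + u + cu\pi_\gamma \in \cK \cap \cB$,
so the points of $(1/\gamma, 1)$ are good. Both poles of the magnitude in
Example~\ref{eg:split} are now known to be good, so that magnitude lies in
$\cB$. It is negative at $1$, so $1$ is good. Thus every point outside
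$[-1/\gamma, 1/\gamma]$ is good.

If moreover $\gamma$ is odd, then the poles of $f_{\gamma + 2}$ are good, since
$4\sqrt{\gamma + 2} < \gamma$. So $f_{\gamma + 2} \in \cB$, and
$\kappa_{\gamma + 2} \in \cB$ by Lemma~\ref{lemma:key}. By induction, every
nonzero point is good. Hence $\cK \subseteq \cB$, and $\cB = \cV$.

Finally, let $\kappa' = \kappa_{\gamma_0 + 1}$ and $S = 1 + \kappa'$. The
identity $(\gamma_0 + 1)\kappa' = \gamma_0\kappa + \kappa\kappa'$ gives
$\kappa S \preceq (\gamma_0 + 3)S$. So
$\kappa^j \preceq \kappa^j S \preceq (\gamma_0 + 3)^j S$ for all $j$, and $S$ is
an order unit.
\end{proof}

So far we have used only that Lemma~\ref{lemma:key} moves poles outwards. We now
use the square root.

\begin{propn}\label{propn:nil}
There is an integer $k$ such that every linear functional on $\cV$ that is
nonnegative on $\cK$ vanishes on $q^k\cV$.
\end{propn}

\begin{proof}
Take an order unit $S$, scaled so that $S^2 \preceq S$, and define a seminorm on
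$\cV$ by
\[
\|f\| = \inf\{\lambda \geq 0 : -\lambda S \preceq f \preceq \lambda S\}.
\]
It is submultiplicative, by~\eqref{eq:prod}. A functional $\phi$ that is
nonnegative on $\cK$ satisfies $|\phi(f)| \leq \phi(S)\|f\|$. So it is enough to
find $k$ with $\|q^k\| = 0$.

Let $\clK$ be the set of $f$ such that $f + \varepsilon S \in \cK$ for all
$\varepsilon > 0$. It is closed under sums and products, since $S$ is an order
unit. If $f$ and $g - f$ lie in $\clK$, then $\|f\| \leq \|g\|$. Letting
$c \to \infty$ in~\eqref{eq:stock} shows that $\clK$ contains $u$, $u\pi_\gamma$
and $u(1 - \gamma q)^2/(1 - \gamma q^2)$.

\emph{Moving poles.} If $z$ is real and $\gamma \geq 2|z|$ is a positive
integer, then
\[
u(1 + zq)\kappa_\gamma
= \tfrac12(1 + z/\gamma)\,u + \tfrac12(1 - z/\gamma)\,u\pi_\gamma
\in \tfrac14 u + \clK.
\]
Multiply $r$ such relations together, and then multiply by any $f \in \clK$.
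With $C_0 = 4\|u\|\,\|u^{-1}\|$, we obtain
\begin{equation}\label{eq:move}
\|f\| \leq C_0^r \Bigl\| f \prod_{i=1}^r (1 + z_i q)\kappa_{\gamma_i} \Bigr\|
\qquad (f \in \clK, \ \gamma_i \geq 2|z_i|).
\end{equation}

\emph{Polynomial growth.} Let $\mu(x)$ be the maximum of $\|\kappa_j\|$ over
integers $0 \leq j \leq x$. Given a large $x$, choose an odd
$\gamma \in [2x, 2x + 2]$ and put $d = \lceil 8\sqrt{\gamma} \rceil$. For
$0 \leq j \leq x$, inequality~\eqref{eq:move} and Lemma~\ref{lemma:key} give
\[
\|\kappa_j\| \leq C_0\|\kappa_\gamma\| \leq C_0\|f_\gamma\|
\leq C_0^3\, \|p\| \, \|\kappa_d \kappa_{d+1}\|.
\]
Now $\|p\| = O(\gamma^C)$ and
$\kappa_d\kappa_{d+1} = (d + 1)\kappa_{d+1} - d\kappa_d$. So there is a constant
$a > 0$ with $\mu(x) \leq x^a \mu(x^{2/3})$ for all large $x$. In other words,
$\mu(x)/x^{3a}$ does not decrease when a large $x$ is replaced by $x^{2/3}$.
Hence $\mu(x) = O(x^{3a})$.

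\emph{Nilpotence.} Fix an integer $\ell > 3a$. For $\gamma \geq 4$,
apply~\eqref{eq:move} to
\[
f = \left( u\,\frac{(1 - \gamma q)^2}{1 - \gamma q^2} \right)^{\ell},
\]
with $r = 2\ell$, $z_i = (-1)^i\sqrt{\gamma}$ and $\gamma_i = i\gamma$. The
function on the right of~\eqref{eq:move} is $u^\ell$ times
\[
\frac{(1 - \gamma q)^{2\ell}}{\prod_{i=1}^{2\ell} (1 + i\gamma q)}
= \sum_{i=0}^{2\ell} a_i \kappa_{i\gamma},
\]
where the partial fraction coefficients $a_i$ do not depend on $\gamma$. So
$\|f\| = O(\gamma^{3a})$ as $\gamma \to \infty$. Multiplying by
$u^{-\ell}(1 - \gamma q^2)^\ell$ gives
$\|(1 - \gamma q)^{2\ell}\| = O(\gamma^{3a + \ell})$. Divide by $\gamma^{2\ell}$
and let $\gamma \to \infty$ to conclude that $\|q^{2\ell}\| = 0$.
\end{proof}

\begin{thm}\label{thm:ineq}
A linear functional on $\cV$ is nonnegative on the reduced magnitudes of all
connected graphs if and only if it is a nonnegative combination of
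\[
c_0, \qquad -c_1 - 2c_0, \qquad c_1 + c_2.
\]
\end{thm}

\begin{proof}
These three functionals are nonnegative on $\cM$, by~\eqref{eq:ineq}.
Conversely, let $\psi$ be nonnegative on $\cM$. Then
$\phi = \psi + |\psi(1)|\,c_0$ is nonnegative on $\cM$ and at $1$, hence on
$\cK$. By Proposition~\ref{propn:nil}, $\phi = a_0c_0 + \cdots + a_nc_n$ for
some $n$ and some real numbers $a_i$.

Suppose that $n \geq 3$, and let $L$ be $n$ or $n - 1$. Then $2L > n$. By
Example~\ref{eg:theta}, the coefficients of $k^{-2}\,\#\Theta_{k,L}$ up to
degree $n$ tend to those of $(Lu - 1)q^L$ as $k \to \infty$. So
\[
\phi\bigl(\kappa_\gamma (Lu - 1)q^L\bigr) \geq 0
\]
for all integers $\gamma \geq 0$. For $L = n$, this says that
$(n - 1)a_n \geq 0$. For $L = n - 1$, the left-hand side is a constant minus
$\gamma(n - 2)a_n$, so $a_n \leq 0$. Hence $a_n = 0$. Repeating the argument, we
find that $\psi$ is a linear combination of $c_0$, $c_1$ and $c_2$.

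Write it as a combination of the three functionals in the statement. On
$\#G - 1$, these take the values $v - 1$, $2(e - v + 1)$ and~\eqref{eq:c2}. The
graph $K_2$ shows that the first coefficient is nonnegative. Incidence graphs of
large projective planes, which have girth $6$ and unbounded $e/v$, show that the
second is. Large complete graphs show that the third is.
\end{proof}

\section{Realization}
\label{sec:real}

We have found the group generated by magnitudes and the inequalities that they
satisfy. To combine these, we use a standard consequence of the
Eidelheit--Kakutani separation theorem (see \cite[Section~2]{BSS}). \emph{Let a
convex cone in a real vector space have an order unit. If every nonzero linear
functional that is nonnegative on the cone is positive at $p$, then $p$ is an
order unit.}

\begin{thm}\label{thm:main}
Let $f$ and $p$ be admissible, with $0 < 2c_0(p) < -c_1(p) < c_2(p)$. Then for
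all sufficiently large integers $N$, there is a connected graph with magnitude
$f + Np$.
\end{thm}

\begin{proof}
Let $\cK_0$ be the convex cone generated by $\cM$, so that
$\cK = \cK_0 + \RR_{\geq 0}$. Write an order unit for $\cK$ as $S_0 + c$, with
$S_0 \in \cK_0$ and $c \geq 0$. For each $g \in \cV$, some $NS_0 - g$ lies in
$\cK_0 + \RR$. By Corollary~\ref{cor:group}, $1 = T_1 - T_2$ with
$T_1, T_2 \in \cM$, so $T_1 + T_2 \pm 1 \in \cK_0$. It follows that
$S_0 + T_1 + T_2$ is an order unit for $\cK_0$. By Theorem~\ref{thm:ineq} and
the separation theorem, so is $p$.

We claim that for each $g \in \Lambda$, there is a positive integer $N$ such
that $Np$ and $g + Np$ both lie in $\cM$. Write $g = g_1 - g_2$ with
$g_1, g_2 \in \cM$. For some positive integer $a$, the function $ap - g_2$ is a
nonnegative real combination of finitely many elements of $\cM$. After clearing
denominators, this is a finite system of linear equations over $\Q$, so it also
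has a nonnegative rational solution. Hence $b(ap - g_2) \in \cM$ for some
positive integer $b$. With $N = ab$,
\[
Np = b(ap - g_2) + bg_2, \qquad g + Np = b(ap - g_2) + (b - 1)g_2 + g_1,
\]
which proves the claim.

Taking $g = p$ shows that $\cM$ contains two consecutive positive multiples of
$p$, and therefore all large multiples. Taking $g = f - 1$ then shows that
$f - 1 + Np \in \cM$ for all large $N$.
\end{proof}

The simplest choice of $p$ is the polynomial $p_0 = 1 - 4q + 6q^2$. It gives the
statement announced in the introduction.

\begin{thm}\label{thm:tails}
A sequence $(a_n)_{n \geq 3}$ is equal to $(c_n(\#G))_{n \geq 3}$ for some
connected graph $G$ if and only if it is a linear recurrence sequence of even
integers. Any finite list of such sequences is realized by connected graphs
whose cycle matroids are all isomorphic.
\end{thm}

\begin{proof}
The condition is necessary by Proposition~\ref{propn:nec}. Conversely, let
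$f_1, \ldots, f_r \in 2q^3R$ be the generating functions of the given sequences.
By Theorem~\ref{thm:Whitney}, $f_i = \#X_i - \#X'_i$ for some connected graphs
$X_i$ and $X'_i$ with isomorphic cycle matroids. Let
$H = X'_1 \vee \cdots \vee X'_r$, and form $H_i$ in the same way with $X_i$ in
place of $X'_i$. Then $H_i$ has the same cycle matroid as $H$, and
$\#H_i = \#H + f_i$.

By Theorem~\ref{thm:main}, some connected graph $G$ has magnitude
$1 - \#H + Np_0$, with $N \geq 1$. The graphs $G \vee H_i$ all have the same
cycle matroid, and $\#(G \vee H_i) = f_i + Np_0$.
\end{proof}

Thus the Tutte polynomial of a graph, even together with its whole cycle
matroid, implies no general relation between the higher coefficients of two
graphs that share it. We end with some further consequences.

\begin{cor}
For each $Q \in \Z[q]$ with $Q(0) = 1$, some connected graph with at least one
edge has a magnitude whose denominator, in lowest terms, is $Q$. In particular,
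such a graph can have polynomial magnitude. A complex number is a pole of the
magnitude of some graph if and only if it is the reciprocal of a nonzero
algebraic integer.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $f = 2/Q$ and $p = p_0$. The roots of these
polynomials $Q$ are exactly the reciprocals of the nonzero algebraic integers,
and every element of $R$ has such a denominator.
\end{proof}

\begin{cor}
Every rational number is $\#G(1)$ for some connected graph $G$.
\end{cor}

\begin{proof}
To obtain $a/b$, take $f = 2a/(1 + (2b - 1)q)$ and $p = 2(1 - q)^4$.
\end{proof}

\begin{cor}
Let $H$ be a connected graph. For all large $N$, there are connected graphs $H'$
and $H''$ such that $H \vee H'$ and $H \sqcup H''$ both have the same magnitude
as a one-point join of $N$ four-cycles.
\end{cor}

\begin{proof}
Take $p = \#C_4 - 1 = 3 - 8q + 12q^2 - \cdots$, with $f = 2 - \#H$ and
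$f = 1 - \#H$ respectively.
\end{proof}

So any connected graph, however complicated, can be hidden isometrically inside
a graph that magnitude cannot tell from a bouquet of squares.

\begin{remark}
Given an integer linear recurrence sequence $(a_n)_{n \geq 0}$, one can find by
enumeration a connected graph, with at least one edge, such that
$c_{n+3} = 2(-1)^{n+3}a_n$ for all $n \geq 0$. So deciding whether the magnitude
of a given graph has a zero coefficient is Turing equivalent to the Skolem
problem for linear recurrences. Likewise, deciding whether $(-1)^n c_n \geq 0$
for all $n$ is equivalent to the positivity problem. (See~\cite{OW} for both.)
\end{remark}

\begin{remark}
The proof gives no useful bound on $N$ in Theorem~\ref{thm:main}. In particular,
we do not know the smallest nontrivial connected graph with polynomial
magnitude. Nor does the theorem describe the boundary case $c_1 + c_2 = 0$,
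which by~\eqref{eq:c2} consists of the graphs of girth at least $5$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BH}
M.~Boyle and D.~Handelman.
The spectra of nonnegative matrices via symbolic dynamics.
\emph{Annals of Mathematics}, 133:249--316, 1991.

\bibitem{BSS}
S.~Burgdorf, C.~Scheiderer, and M.~Schweighofer.
Pure states, nonnegative polynomials and sums of squares.
\emph{Commentarii Mathematici Helvetici}, 87:113--140, 2012.

\bibitem{Fatou}
P.~Fatou.
S\'eries trigonom\'etriques et s\'eries de Taylor.
\emph{Acta Mathematica}, 30:335--400, 1906.

\bibitem{Fritz}
T.~Fritz.
Abstract Vergleichsstellens\"atze for preordered semifields and semirings~I.
\emph{SIAM Journal on Applied Algebra and Geometry}, 7:505--547, 2023.

\bibitem{HW}
R.~Hepworth and S.~Willerton.
Categorifying the magnitude of a graph.
\emph{Homology, Homotopy and Applications}, 19(2):31--60, 2017.

\bibitem{Hille}
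E.~Hille.
On the theory of characters of groups and semi-groups in normed vector rings.
\emph{Proceedings of the National Academy of Sciences}, 30:58--60, 1944.

\bibitem{Kami}
T.~Kamiyama.
Small-scale magnitude below one for cyclic two-chunk finite metric spaces.
arXiv:2606.00707, 2026.

\bibitem{KL}
J.~Koizumi and Y.~Liu.
Magnitude homology of real hyperplane arrangements.
arXiv:2604.03718, 2026.

\bibitem{MMS}
T.~Leinster.
The magnitude of metric spaces.
\emph{Documenta Mathematica}, 18:857--905, 2013.

\bibitem{Cafe}
T.~Leinster.
Tutte polynomials and magnitude functions.
Post at \emph{The $n$-Category Caf\'e}, April 2013.

\bibitem{MG}
T.~Leinster.
The magnitude of a graph.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society},
166:247--264, 2019. arXiv:1401.4623.

\bibitem{OW}
J.~Ouaknine and J.~Worrell.
Decision problems for linear recurrence sequences.
In \emph{Reachability Problems}, Lecture Notes in Computer Science 7550,
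pages 21--28. Springer, 2012.

\bibitem{Pend}
V.~S. Pendyala.
Thirteen results in magnitude theory.
arXiv:2610.13958, 2026.

\bibitem{Roff}
E.~Roff.
Magnitude, homology, and the Whitney twist.
arXiv:2211.02520, 2022.

\bibitem{RY}
E.~Roff and M.~Yoshinaga.
The small-scale limit of magnitude and the one-point property.
arXiv:2312.14497, 2023.

\bibitem{White}
T.~H. White.
\emph{The Once and Future King}.
Collins, London, 1958.

\bibitem{Whit}
H.~Whitney.
2-isomorphic graphs.
\emph{American Journal of Mathematics}, 55:245--254, 1933.

\end{thebibliography}

\end{document}
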